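\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\setbuilder}[2]{\left\{#1\;\middle|\;#2\right\}}
\newcommand{\ipr}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\csep}{c_{\textnormal{sep}}}
\newcommand{\Hsep}{H_{\textnormal{sep}}}
\DeclareMathOperator{\bd}{bd}

\title{Contacts in totally separable packings in the plane:\\ a proof by rows and columns}
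\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nasz\'odi and Swanepoel proved that if an $o$-symmetric planar convex body $K$ is not a quasi hexagon, then a totally separable packing of $n$ translates of $K$ has at most $\floor{2n-2\sqrt n}$ touching pairs.
We give a short, self-contained proof.
We split the contact graph into red and blue monotone paths, and count these like the rows and columns of a grid.
The proof uses no angular measure, no planarity and no induction.
\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\bR^2$ that is symmetric about the origin $o$.
All lengths are measured in the norm $\norm{\cdot}$ whose unit ball is $K$.
A \emph{packing} is a finite family of translates of $K$ with pairwise disjoint interiors.
Two of its members \emph{touch} if they intersect, and the touching pairs are the edges of its \emph{contact graph}.
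We call the packing \emph{totally separable} if each touching pair is separated by a line that misses the interiors of all members.
(Often such a line is required for every pair. We need only the weaker condition.)

We write $\csep(K,n)$ for the largest number of touching pairs among $n$ translates of $K$ that form a totally separable packing.
The largest degree that occurs in the contact graph of such a packing, for any $n$, is the \emph{separable Hadwiger number} $\Hsep(K)$.
The body $K$ is a \emph{quasi hexagon} if some point is an endpoint of two non-parallel segments in $\bd K$, each of length at least~$1$.

The purpose of this note is a new proof of the main planar result of Nasz\'odi and Swanepoel \cite{NS22}.
Their results in high dimensions are independent of it and are not treated here.

\begin{theorem}[{\cite[Theorem~5]{NS22}}]\label{thm:csep}
For every $o$-symmetric convex body $K\subset\bR^2$ other than a quasi hexagon, and every $n\geq1$, we have $\csep(K,n)\leq\floor{2n-2\sqrt n}$.
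\end{theorem}

Bezdek, Szalkai and Szalkai \cite{BSS16} proved this for the Euclidean disc, and Bezdek, Khan and Oliwa \cite{BKO} for smooth, strictly convex bodies; see \cite{BL24} for a survey.
These proofs, and the one in \cite{NS22}, follow Harborth \cite{H74}.
They add up the angles of the outer polygon of the contact graph, apply Euler's formula, delete the polygon and use induction.
For general $K$, the only earlier proof that we know is that of \cite{NS22}.
It requires a specially constructed angular measure, a case analysis of packings of four translates, and separate treatment of cut vertices and of diagonals of the outer polygon.

Our argument is easiest to see for the disc, where any two edges at a vertex make an angle of at least $\pi/2$.
Colour an edge red if its inclination is in $[0,\pi/2)$, and blue if it is in $[\pi/2,\pi)$.
The red edges partition the vertices into $r$ monotone paths, and the blue edges partition them into $b$ monotone paths.
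A red and a blue path meet at most once, so $n\leq rb$, and there are $(n-r)+(n-b)\leq 2n-2\sqrt n$ edges.
We show that two choices make this work in general.
We take the coordinate axes parallel to the sides of a circumscribed parallelogram of least area, and we colour an edge according to the \emph{sum} of its direction vector and the normal of its separating line.

Several ingredients are known.
For subsets of $\bZ^2$ the bound is due to Harary and Harborth \cite{HH76}, and the count by rows and columns is the planar case of the Loomis--Whitney argument \cite{LW49}.
Closest in spirit is the work of Aichholzer et al.\ \cite{A+}, who obtain the same bound for straight-line drawings with all Euclidean angles at least $\pi/2$.
They redraw the graph on a grid, using a theorem of Bodlaender and Tel \cite{BT04}.
Sorting edges by direction is also a familiar device in graph drawing \cite{DGMW}.
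The parallelogram of least area is classical \cite{Day47}, and serves in \cite{NS22} for the lower bound.
The property of it that we need compares the norm with its antinorm; see \cite{MS06}.
Finally, we express separability by linear functionals, as Bezdek and Nasz\'odi do in \cite{BN18}.

The exact values found in \cite{NS22} follow quickly.

\begin{corollary}\label{cor:csep}
For $K$ as in Theorem~\ref{thm:csep}, we have $\Hsep(K)=4$ and $\csep(K,n)=\floor{2n-2\sqrt n}$.
\end{corollary}

Section~\ref{sec:preliminaries} contains the two lemmas that we need.
Theorem~\ref{thm:csep} and Corollary~\ref{cor:csep} are deduced in Section~\ref{sec:csep}, and Section~\ref{sec:final} has two remarks and a question.

\section{Preliminaries on contacts and quadrants}\label{sec:preliminaries}

For $f=(f_1,f_2)\in\bR^2$, let $f^\perp=(-f_2,f_1)$, so that $\ipr{f^\perp}{g}=\det(f,g)$.
The \emph{polar} of $K$ is $K^\circ=\setbuilder{f}{\ipr{f}{p}\leq1\text{ for all }p\in K}$.
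Recall that $K^{\circ\circ}=K$.

\begin{lemma}\label{lem:position}
After an invertible linear transformation, $K$ satisfies
\begin{equation}\label{eq:position}
K\subseteq[-1,1]^2\qquad\text{and}\qquad f^\perp\in K\quad\text{for all }f\in K^\circ.
\end{equation}
In particular, $K^\circ\subseteq[-1,1]^2$ as well.
\end{lemma}

\begin{proof}
Choose $a,b\in K^\circ$ with $|\det(a,b)|$ as large as possible, and apply the map $p\mapsto(\ipr{a}{p},\ipr{b}{p})$ to $K$.
The polar is transformed by the linear map that takes $a,b$ to $(1,0),(0,1)$, and this pair is still a maximiser.
So now $K\subseteq[-1,1]^2$, and $\ipr{f^\perp}{g}=\det(f,g)\leq1$ for all $f,g\in K^\circ$.
The latter says that $f^\perp\in K^{\circ\circ}=K$.
\end{proof}

Invertible linear maps preserve contact graphs, total separability and quasi hexagons, so we assume \eqref{eq:position} from now on.

Consider a totally separable packing $\setbuilder{2x+K}{x\in X}$, and take $X$ as the vertex set of its contact graph.
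Distinct $x,y\in X$ satisfy $\norm{y-x}\geq1$, with equality exactly when they are neighbours.
For each edge $xy$, fix one separating line that misses all the interiors.
It supports both $2x+K$ and $2y+K$ at their common point $x+y$.
Hence it has an equation $\ipr{f_{xy}}{p-2x}=1$, where
\[
f_{xy}\in K^\circ,\qquad \ipr{f_{xy}}{y-x}=1,\qquad f_{yx}=-f_{xy}.
\]
Let $z\in X$ and $t=\ipr{f_{xy}}{z-x}$.
On the interior of $2z+K$, the function $p\mapsto\ipr{f_{xy}}{p-2x}$ takes every value in $(2t-1,2t+1)$, but not the value $1$.
Therefore
\begin{equation}\label{eq:gap}
\ipr{f_{xy}}{z-x}\notin(0,1).
\end{equation}

\begin{definition}
The \emph{label} of an ordered pair $(x,y)$ of neighbours is the vector
\[ w_{xy}=(y-x)+f_{xy}. \]
\end{definition}

Clearly $w_{yx}=-w_{xy}$.
Put $u=y-x$ and $f=f_{xy}$.
In the sum $u_1f_1+u_2f_2=1$, each term is at most $1$ by Lemma~\ref{lem:position}, so neither is negative.
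Thus $u$ and $f$ do not have opposite signs in either coordinate.
It follows that $w_{xy}\neq o$, and that
\begin{equation}\label{eq:signs}
\text{a closed quadrant that contains $w_{xy}$ also contains $y-x$ and $f_{xy}$.}
\end{equation}

We partition $\bR^2\setminus\{o\}$ into the four half-open quadrants
\[
Q_1=\setbuilder{p}{p_1>0,\ p_2\geq0},\quad Q_2=\setbuilder{p}{p_1\leq0,\ p_2>0},\quad Q_3=-Q_1,\quad Q_4=-Q_2.
\]

\begin{lemma}\label{lem:quadrant}
If $K$ is not a quasi hexagon, then for each $x\in X$ and each $k$, at most one neighbour $y$ of $x$ has $w_{xy}\in Q_k$.
\end{lemma}

\begin{proof}
Rotation by $\pi/2$ preserves \eqref{eq:position} and permutes the $Q_k$ cyclically, so we may take $k=1$.
Suppose that $y\neq z$ are two such neighbours, and put
\[ u=y-x,\qquad v=z-x,\qquad f=f_{xy},\qquad g=f_{xz}. \]
By \eqref{eq:signs}, all four vectors lie in $[0,1]^2$.
As $u,v\in K$ and $f,g\in K^\circ$, the numbers $\ipr{f}{v}$ and $\ipr{g}{u}$ lie in $[0,1]$.
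By \eqref{eq:gap}, each of them is $0$ or $1$.

Suppose that both are $0$, so that $f_iv_i=g_iu_i=0$ for $i=1,2$.
Since $\ipr{f}{u}=1$, there is an $i$ with $f_iu_i>0$, and then $v_i=g_i=0$.
Since $v+g\in Q_1$, this $i$ must be $2$.
Thus $u_2>0=v_2$.
Exchanging $y$ and $z$ gives $v_2>0=u_2$, which is absurd.

By symmetry, we may therefore assume that $\ipr{f}{v}=1=\ipr{f}{u}$.
Then $[u,v]\subset\bd K$, and
\[
v-u=\ipr{f}{u}v-\ipr{f}{v}u=(u_1v_2-u_2v_1)f^\perp,
\]
where the second equality is an identity in the coordinates.
Since $f^\perp\in K$, we get
\[
1\leq\norm{z-y}=\norm{v-u}\leq|u_1v_2-u_2v_1|\leq1.
\]
Hence $\norm{v-u}=1$, and one of the products $u_1v_2$, $u_2v_1$ is $1$ while the other is $0$.
After exchanging $u$ with $v$, or the two coordinates, or both, we have $u=(1,0)$ and $v_2=1$.
Now $v$ and $v-u$ are points of $K$ on the top side of the square $[-1,1]^2\supseteq K$.
So $[v-u,v]$ and $[u,v]$ are non-parallel segments of length $1$ in $\bd K$ with common endpoint $v$.
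This makes $K$ a quasi hexagon, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:csep}}\label{sec:csep}

Let $X$ be as above, with $|X|=n$.
Since $w_{yx}=-w_{xy}$, each edge has exactly one orientation $x\to y$ with $w_{xy}\in Q_1\cup Q_2$.
Orient it in this way, and colour it \emph{red} if $w_{xy}\in Q_1$ and \emph{blue} if $w_{xy}\in Q_2$.
By Lemma~\ref{lem:quadrant}, each vertex has at most one outgoing and at most one incoming edge of each colour.

By \eqref{eq:signs}, both coordinates weakly increase along a red edge.
Along a blue edge, the first weakly decreases and the second weakly increases.
In particular, neither colour contains a directed cycle.
So the red edges form $r$ disjoint directed paths covering $X$, and the blue edges form $b$ such paths, where a single vertex counts as a path.
There are then $n-r$ red edges and $n-b$ blue edges.

We claim that a red and a blue path have at most one vertex in common.
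Suppose that $x\neq y$ lie on both.
The product $(y_1-x_1)(y_2-x_2)$ is non-negative because of the red path, and non-positive because of the blue one.
Hence the segment $[x,y]$ is horizontal or vertical.
Both paths are monotone in each coordinate, so between $x$ and $y$ they stay on this segment.
As all edges have length $1$, both paths contain the edge that joins $x$ to $x+(y-x)/\norm{y-x}$.
This edge has only one colour, and the claim follows.

Each vertex is thus determined by its red path and its blue path, so $n\leq rb$.
The number of edges is therefore the integer
\[
2n-(r+b)\leq 2n-2\sqrt{rb}\leq 2n-2\sqrt n,
\]
and Theorem~\ref{thm:csep} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor:csep}]
Lemma~\ref{lem:quadrant} and Theorem~\ref{thm:csep} give the upper bounds.
For the lower bounds we use the usual grid packing \cite{BKO,NS22}.
By \eqref{eq:position}, the vectors $(1,0)$ and $(0,1)$ lie in $K^\circ$, hence also in $K\subseteq[-1,1]^2$.
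So every finite $X\subset\bZ^2$ gives a packing in which adjacent grid points are neighbours.
The horizontal and vertical lines with odd integer coordinates show that it is totally separable.
In particular, $\Hsep(K)\geq4$.

Next let $m=\ceil{2\sqrt n}$.
A grid with $\floor{m/2}$ rows and $\ceil{m/2}$ columns has $\floor{m^2/4}\geq n$ points.
Let $X$ consist of the first $n$ of them, taken row by row.
The points of $X$ in any row or column are consecutive, so there are at least $2n-m=\floor{2n-2\sqrt n}$ touching pairs.
\end{proof}

\section{Final Remarks}\label{sec:final}

The normal cannot be left out of the label in Lemma~\ref{lem:quadrant}.
Let $K$ be a regular decagon.
In any coordinates, one of the four half-open quadrants contains three consecutive vertices of $K$.
If $u$ and $v$ are the outer two, then $K$ has a side at $u$ parallel to $v$ and a side at $v$ parallel to $u$.
Hence $\{K,2u+K,2v+K\}$ is a totally separable packing with two contact directions in the same quadrant.

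We used \eqref{eq:gap} only when $z$ is a neighbour of $x$.
It is therefore enough that the line chosen for a touching pair misses the interiors of those translates that touch one of the two.
Following Bezdek \cite{B21}, call a packing \emph{locally separable} if each member forms a totally separable packing with its neighbours.
He proved the bound $\floor{2n-2\sqrt n}$ for such packings of discs.
Our proof gives it for every smooth $o$-symmetric $K$, since a touching pair then has only one separating line.
If $K$ has corners, the two ends of an edge may call for different lines, and we do not know the answer to the following.

\begin{question}
Does the bound $\floor{2n-2\sqrt n}$ hold for locally separable packings of every $o$-symmetric planar convex body that is not a quasi hexagon?
\end{question}

\end{document}
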